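\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Prophet Secretary for Matroids and Combinatorial Auctions\\ by Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, buyers with independent values from known distributions arrive in a uniformly random order. Ehsani, Hajiaghayi, Kesselheim, and Singla~\cite{EHKS18} showed that an online algorithm can obtain a $1-1/e$ fraction of the expected offline optimum, both under a matroid constraint and in combinatorial auctions with XOS buyers. Their proof designs prices that fall in continuous time, and it bounds revenue and utility separately.

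We give a shorter and more elementary proof. Keep each buyer independently with probability $t$, and let $F(t)$ be the expected value of the best online algorithm on the buyers who are kept. Averaging the recurrence of the dynamic program gives a lower bound on the derivative of the polynomial $F$. The matroid theorem follows by induction on the rank, and the auction theorem follows from the case of rank one.
\end{abstract}

\section{Introduction}

Consider a seller with one item who is visited by $n$ buyers, one after another. Each buyer names a value, and the seller must either sell at once or lose that buyer for good. In the \emph{prophet secretary} model of Esfandiari et al.~\cite{EHLM15}, the values are drawn independently from known distributions and the buyers come in a uniformly random order. An algorithm is a $c$-approximation if its expected value is at least $c\cdot\E[\OPT]$, where $\OPT$ is the value of the best solution in hindsight. Ehsani et al.~\cite{EHKS18} extended the $(1-1/e)$-approximation of~\cite{EHLM15} from one item to two combinatorial settings. The first is the following.

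\medskip
\noindent\textbf{Matroid Prophet Secretary Problem (MPS):} \emph{We know a matroid $\M$ on the buyers $[n]$ and the distributions of their independent values $v_1,\dots,v_n\ge 0$. The buyers arrive in a uniformly random order. On seeing $i$ and $v_i$, we select or reject $i$ irrevocably. The selected set must be independent in $\M$, and we earn its total value.}

\begin{restatable}[\cite{EHKS18}]{theorem}{MPS}\label{thm:mps}
MPS admits a $(1-1/e)$-approximation algorithm.
\end{restatable}

The best online algorithm for MPS is easy to describe, since it is a dynamic program. Can its approximation factor be read off from its recurrence? We show that it can. The complete proof of Theorem~\ref{thm:mps} consists of Lemma~\ref{lem:derivative} and Section~\ref{sec:matroid}. The only facts about matroids that it takes for granted are the optimality of the greedy algorithm and the submodularity of rank.

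In the second setting there are several items. A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions, called its \emph{clauses}.

\medskip
\noindent\textbf{Combinatorial Auctions Prophet Secretary Problem (CAPS):} \emph{The buyers have independent XOS valuations over $m$ items, with known distributions, and arrive in a uniformly random order. On seeing $i$ and her valuation, we irrevocably give her a bundle of unallocated items. We earn the sum of the buyers' values for their bundles.}

\begin{restatable}[\cite{EHKS18}]{theorem}{CAPS}\label{thm:caps}
CAPS admits a $(1-1/e)$-approximation algorithm.
\end{restatable}

\begin{restatable}[\cite{EHKS18}]{theorem}{Matching}\label{thm:matching}
For unit-demand buyers (bipartite matching), the factor $1-1/e$ is achieved by an incentive-compatible mechanism that posts dynamic prices.
\end{restatable}

In Section~\ref{sec:auctions} we derive both statements from our proof for matroids by standard reductions.

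None of the three theorems bounds the running time, and the dynamic program has exponentially many states. For readers who want efficiency, Appendix~\ref{app:efficient} gives polynomial-time algorithms for MPS and CAPS with the same factor. The proofs of the theorems do not depend on it.

\subsection{Our Techniques}

The proof in~\cite{EHKS18} runs forward in time. It gives the buyers continuous arrival times, defines base prices and a discount function, and follows a residual value along the random execution. One lemma bounds the revenue and a second bounds the utility. The second needs a coupling argument to remove the conditioning on a buyer's arrival time. Integration by parts then combines the two bounds.

We do not design an algorithm or follow an execution. Instead we compare the optimal online values of different instances. Let $V(S)$ be this value when the set of buyers is $S$. Because the first buyer is uniform in $S$, the recurrence for $V$ is a formula for
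\[
\sum_{i\in S}\bigl(V(S)-V(S-i)\bigr).
\]
Our main observation is that this sum is a derivative. If $S$ contains each buyer with probability $t$, its expectation is $t\cdot\frac{d}{dt}\E[V(S)]$. So the recurrence is already a differential equation. For a single item it gives $F'\ge\E[\OPT]-F$ for $F(t)=\E[V(S)]$, which explains the constant $1-1/e$.

Arrival times, prices, the split into revenue and utility, and integration by parts are no longer needed. The coupling argument is replaced by the fact that an optimal algorithm is never hurt by an extra buyer.

\subsection{Related Work}

For adversarial order, the tight factor $1/2$ is due to Kleinberg and Weinberg~\cite{KW12} for matroids and to Feldman et al.~\cite{FGL15} for XOS buyers. For random order, the closest work to ours is~\cite{EHKS18}. Lee and Singla~\cite{LS18} strengthened Theorem~\ref{thm:mps} to the ex-ante benchmark, and MacRury et al.~\cite{MNV26} extended it to matchoids. Both keep the revenue--utility analysis, which is the simplest earlier proof that we know. With a much longer argument, Esfandiari and Hajiaghayi~\cite{EH26} obtain $1-1/e+10^{-6}$ for MPS. They also show that $1-1/e$ is optimal for CAPS.

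Several of our ingredients are borrowed. Lemma~\ref{lem:exchange} is a form of the exchange inequality of~\cite{KW12}, and we prove it in full. Restricting a sum of positive parts to the optimal basis of a sample is a step from~\cite{KW12,EHKS18}. Allowing that sample to be correlated is an idea of~\cite{LS18}. The formula for the derivative is the Margulis--Russo formula~\cite{Russo81}, and deriving $1-1/e$ from a differential inequality for a multilinear extension is familiar from submodular maximization~\cite{CCPV11}. In~\cite{EH26}, a derivative of the \emph{offline} optimum is related to the losses from deleting single elements. Zhang~\cite{Zhang26} analyzes the optimal online value by induction over deletions and contractions, for downward-closed constraints. What is new here, to our knowledge, is to average the random-order recurrence over a random subset of the buyers (Lemma~\ref{lem:derivative}) and to deduce the theorem from it.

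\section{Our Approach using Thinning}\label{sec:approach}

We write $S+i$ and $S-i$ for adding and removing an element, and $x^+=\max\{x,0\}$. Let $\M$ be a matroid on a set $N$ of buyers. A buyer $i$ is a \emph{loop} if $\{i\}$ is dependent. If $i$ is not a loop, the \emph{contraction} $\M/i$ is the matroid on $N-i$ in which $I$ is independent when $I+i$ is independent in $\M$. We assume that all values have finite means.\footnote{The values of loops are irrelevant. If any other buyer has an infinite mean, selecting her alone earns an infinite expected value.}

\begin{definition}[Thinned value]
For $S\subseteq N$, let $V_\M(S)$ be the largest expected value of an online algorithm that is told $S$ and then sees the buyers of $S$ in a uniformly random order. For $t\in[0,1]$, let $S_t$ contain each buyer of $N$ independently with probability $t$, and put
\[
F_\M(t)=\E[V_\M(S_t)].
\]
\end{definition}

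Thus $F_\M$ is a polynomial, $F_\M(0)=0$, and $F_\M(1)$ is the value of the best algorithm for MPS.

\begin{lemma}\label{lem:derivative}
For all $t\in(0,1]$,
\[
F_\M'(t)\ \ge \sum_{i\text{ not a loop}}\E\Bigl[\bigl(v_i+F_{\M/i}(t)-F_\M(t)\bigr)^+\Bigr].
\]
\end{lemma}

\begin{proof}
Suppose that $i$ is the first buyer of $S$ to arrive. The others still come in a uniformly random order, and their values are independent of $v_i$. So rejecting $i$ is worth $V_\M(S-i)$, and selecting her, if she is not a loop, is worth $v_i+V_{\M/i}(S-i)$. The best algorithm takes the better option. Its expected gain over rejecting is
\[
g_i(S)=\E_{v_i}\Bigl[\bigl(v_i+V_{\M/i}(S-i)-V_\M(S-i)\bigr)^+\Bigr],
\]
where $g_i=0$ for a loop. Hence $|S|\cdot V_\M(S)=\sum_{i\in S}\bigl(V_\M(S-i)+g_i(S)\bigr)$, or equivalently
\begin{equation}\label{eq:bellman}
\sum_{i\in S}\bigl(V_\M(S+i)-V_\M(S-i)\bigr)=\sum_{i\in S}g_i(S).
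\end{equation}

Now take $S=S_t$. On each side, the term for $i$ depends only on $S_t-i$. It is present when $i\in S_t$, an event of probability $t$ that is independent of $S_t-i$. Taking expectations and dividing by $t$ gives
\begin{equation}\label{eq:averaged}
\sum_{i\in N}\E\bigl[V_\M(S_t+i)-V_\M(S_t-i)\bigr]=\sum_{i\in N}\E[g_i(S_t)].
\end{equation}
The left side is $F_\M'(t)$ by the chain rule. Indeed, if each buyer $i$ is kept with her own probability $t_i$, then the expectation of $V_\M$ is affine in $t_i$, and the $i$-th term is its slope.

For the right side, note that $V_\M(S-i)\le V_\M(S)$ because an algorithm may ignore $i$. We make this replacement in $g_i$, and then use Jensen's inequality to move the expectation over $S_t$ inside the convex function $x^+$. Since $\E[V_{\M/i}(S_t-i)]=F_{\M/i}(t)$, every $i$ that is not a loop satisfies
\[
\E[g_i(S_t)]\ge\E\bigl[(v_i+F_{\M/i}(t)-F_\M(t))^+\bigr].\qedhere
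\]
\end{proof}

The case of one item shows how the lemma is used.

\begin{example}[Single Item]
Here nothing can be selected in $\M/i$, so $F_{\M/i}=0$ and
\[
F_\M'(t)\ \ge\ \sum_i\E\bigl[(v_i-F_\M(t))^+\bigr]\ \ge\ \E[\max_i v_i]-F_\M(t).
\]
Together with $F_\M(0)=0$, this gives $F_\M(1)\ge(1-1/e)\cdot\E[\max_i v_i]$.
\end{example}

\section{Prophet Secretary for Matroids}\label{sec:matroid}

We now prove the main result.

\MPS*

Let $\hat v$ be any random vector in which each $\hat v_i$ has the same distribution as $v_i$. Its coordinates may be correlated. Define
\[
R(\M)=\E\Bigl[\max_{I\text{ independent in }\M}\ \sum_{i\in I}\hat v_i\Bigr].
\]
For $\hat v=v$ we have $R(\M)=\E[\OPT]$. So Theorem~\ref{thm:mps} is the case $t=1$, $\hat v=v$ of the following statement.

\begin{theorem}\label{thm:thinned}
For every matroid $\M$ and all $t\in[0,1]$, we have $F_\M(t)\ge(1-e^{-t})\cdot R(\M)$.
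\end{theorem}

We need one property of matroids, which we prove at the end of the section.

\begin{lemma}\label{lem:exchange}
If $B$ is a basis of a matroid $\M$ of rank $r$, then $\sum_{i\in B}R(\M/i)\ge(r-1)\cdot R(\M)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thinned}]
We use induction on the rank $r$. If $r=0$, then $R(\M)=0$ and there is nothing to prove. Otherwise, write $\alpha(t)=1-e^{-t}$ and let $B$ be a basis of maximum $\hat v$-weight. In Lemma~\ref{lem:derivative} we may replace each $v_i$ by $\hat v_i$, keep only the terms with $i\in B$, and drop the positive parts. This gives
\begin{align*}
F_\M'(t)&\ge\E\Bigl[\sum_{i\in B}\bigl(\hat v_i+F_{\M/i}(t)-F_\M(t)\bigr)\Bigr]\\
&\ge R(\M)+\alpha(t)\cdot\E\Bigl[\sum_{i\in B}R(\M/i)\Bigr]-rF_\M(t)&&\text{(induction)}\\
&\ge R(\M)+(r-1)\,\alpha(t)R(\M)-rF_\M(t)&&\text{(Lemma~\ref{lem:exchange}).}
\end{align*}
Put $D(t)=F_\M(t)-\alpha(t)R(\M)$. Since $\alpha'=1-\alpha$, the inequality says that $D'\ge-rD$. Hence $e^{rt}D(t)$ is nondecreasing. It is $0$ at $t=0$, so $D(t)\ge0$.
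\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Fix $\hat v$, let $H_\theta=\{j:\hat v_j>\theta\}$, and let $\rk$ be the rank function of $\M$. The greedy algorithm selects $\rk(H_\theta)$ elements of weight above $\theta$, so the maximum weight in $\M$ is $\int_0^\infty\rk(H_\theta)\,d\theta$. Likewise, the maximum weight in $\M/i$ is $\int_0^\infty(\rk(H_\theta+i)-1)\,d\theta$. For any set $H$, submodularity gives
\[
\sum_{i\in B}\bigl(\rk(H+i)-\rk(H)\bigr)\ \ge\ \rk(H\cup B)-\rk(H)\ =\ r-\rk(H).
\]
As $|B|=r$, this rearranges to $\sum_{i\in B}(\rk(H+i)-1)\ge(r-1)\rk(H)$. Set $H=H_\theta$, integrate over $\theta$, and take the expectation over $\hat v$.
\end{proof}

\section{Prophet Secretary for Combinatorial Auctions}\label{sec:auctions}

In this section $v_i$ denotes the valuation function of buyer $i$, and $v=(v_1,\dots,v_n)$.

\subsection{XOS Combinatorial Auctions}

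\CAPS*

We sell each item separately, using clauses as bids. This way of handling XOS valuations is standard~\cite{Feige09,FGL15}.

\begin{proof}
For each profile $u$ of valuations, fix an optimal allocation, and for each buyer fix a clause that attains her value for her bundle. Let $a_{ij}(u)$ be the coefficient of item $j$ in the clause of buyer $i$ if $j$ is in her bundle, and $0$ otherwise. Then
\begin{equation}\label{eq:clauses}
u_i(X)\ge\sum_{j\in X}a_{ij}(u)\quad\text{for every bundle }X,
\qquad\text{and}\qquad
\sum_j\max_i a_{ij}(u)=\OPT(u).
\end{equation}

When buyer $i$ arrives, we complete $v_i$ to a profile $u^i$ by drawing fresh valuations for all other buyers. We call $a_{ij}(u^i)$ her \emph{bid} for item $j$. Each item runs the optimal single-item algorithm on its own bids, and the buyer receives the items that select her.

Fix an item $j$. Its $n$ bids are independent, and the bid of buyer $i$ is distributed like $a_{ij}(v)$. Apply Theorem~\ref{thm:thinned} in rank one, with the correlated vector $(a_{ij}(v))_{i\in[n]}$ in the role of $\hat v$. It shows that the bid selected by $j$ has expectation at least $(1-1/e)\cdot\E[\max_i a_{ij}(v)]$. By the first part of~\eqref{eq:clauses}, the welfare is at least the sum of the selected bids. By the second part, the expectation of this sum is at least $(1-1/e)\cdot\E[\OPT]$.
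\end{proof}

\subsection{Bipartite Matching}

\Matching*

We use the known fact that the optimal dynamic program can be run with posted prices; see~\cite{BHKKO24} for general results of this kind.

\begin{proof}
Let $W(S,U)$ be the best expected welfare of an online algorithm with buyers $S$ and items $U$. It is nondecreasing in $U$, and a unit-demand buyer never needs more than one item. So when $i$ is the first buyer of $S$, an optimal algorithm either gives her nothing, which is worth $W(S-i,U)$, or gives her one item $j$, which is worth $v_i(\{j\})+W(S-i,U-j)$. Offer her at most one item of her choice at the prices
\[
p_j=W(S-i,U)-W(S-i,U-j)\ \ge\ 0\qquad(j\in U).
\]
The prices do not depend on her valuation, so the mechanism is incentive-compatible. For each of her options, her utility is the worth of that option minus $W(S-i,U)$. She therefore makes an optimal choice, and by induction on $|S|$ the mechanism has expected welfare $W(S,U)$. Unit-demand valuations are XOS, so Theorem~\ref{thm:caps} gives $W([n],[m])\ge(1-1/e)\cdot\E[\OPT]$.
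\end{proof}

Unlike the prices of~\cite{EHKS18}, these prices depend on the identity of the buyer, and we do not claim that they can be computed efficiently.

\appendix

\section{Polynomial-Time Algorithms}\label{app:efficient}

Here we show that the factor $1-1/e$ does not require solving the dynamic program. As in~\cite{EHKS18}, we draw $n$ uniform points of $[0,1]$ and assign them to the arrivals in increasing order. The resulting arrival times $T_i$ are independent and uniform.

\paragraph{Matroids.}
The algorithm needs only samples and an independence oracle. It combines a Poisson version of residual random greedy~\cite{BFNS14} with an extension of the rank-one thinning rule of~\cite{LS18}. A related thinning of acceptances appears in~\cite{EH26}.

Let $A_s$ be the set selected before time $s$. A \emph{trial} of buyer $i$ with value $x$ at time $s$ samples fresh values for all other buyers. It \emph{succeeds} if $i$ is in the greedy basis of $\M/A_s$, with ties broken by index. When $i$ arrives, we run a real trial with value $v_i$ at time $T_i$. We also run a virtual trial, with a fresh value for $i$, at each point of a rate-one Poisson process on $[0,T_i)$. We select $i$ if the real trial succeeds and all virtual trials fail. In expectation this takes $3n/2$ runs of the greedy algorithm.

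\begin{theorem}
This algorithm is a $(1-1/e)$-approximation to MPS.
\end{theorem}

\begin{proof}
Consider an \emph{ideal} rule, under which a buyer has a trial with a fresh value at every point of a rate-one Poisson process on $[0,1]$. She is selected, with that value, at her first success. We claim that moving one buyer $i$ from our rule to the ideal rule does not change the distribution of the outcome, whichever of the two rules each other buyer follows.

Fix all the randomness of the other buyers. Until $i$ is selected, $A_s$ follows the fixed path that it would follow without her. So the outcome is determined by whether, when, and with what value she is selected. Let $y(s,x)$ be the probability that her trial with value $x$ at time $s$ succeeds on this path, and let $y(s)=\E[y(s,v_i)]$. Under either rule, she is selected at time $t$ with value $x$ with density
\[
y(t,x)\cdot\exp\Bigl(-\int_0^t y(s)\,ds\Bigr)
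\]
with respect to $dt$ and the distribution of $v_i$. This proves the claim, and we may assume that all buyers follow the ideal rule.

Now $A_t$ is a Markov chain. Take $\hat v=v$ in the definition of $R$. In state $A$, let $B$ be the greedy basis of $\M/A$ for a fresh vector of values. Buyer $i$ is selected at rate $\Pr[i\in B]$, and value accrues at rate $R(\M/A)$. By Lemma~\ref{lem:exchange}, the quantity $R(\M/A)$ changes at the expected rate
\[
\E\Bigl[\sum_{i\in B}\bigl(R(\M/(A+i))-R(\M/A)\bigr)\Bigr]\ \ge\ -R(\M/A).
\]
Hence $\E[R(\M/A_t)]\ge e^{-t}R(\M)$, and the expected value is at least $\int_0^1e^{-t}R(\M)\,dt=(1-1/e)\cdot\E[\OPT]$.
\end{proof}

\paragraph{Combinatorial auctions.}
This case follows from known tools. Assume, as in~\cite{EHKS18}, that the distributions have polynomial support and that we have demand and XOS oracles. The configuration LP can then be solved in polynomial time~\cite{DNS10}. It lets each buyer draw a bundle $X_i$, depending only on $v_i$ and fresh randomness, such that $\sum_i\E[v_i(X_i)]\ge\E[\OPT]$ and the numbers $x_{ij}=\Pr[j\in X_i]$ satisfy $\sum_i x_{ij}\le1$.

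Apply the rank-one rule of~\cite{LS18} to each item: buyer $i$ \emph{claims} each $j\in X_i$ with probability $e^{-x_{ij}T_i}$, and an item goes to the first buyer who claims it. Buyer $k$ has not claimed $j$ by time $t$ with probability $1-\int_0^t x_{kj}e^{-x_{kj}s}\,ds=e^{-x_{kj}t}$. So, given $v_i$ and $X_i$, buyer $i$ receives each $j\in X_i$ with probability $\int_0^1e^{-t\sum_k x_{kj}}\,dt\ge1-1/e$. Bounding her value from below by a clause that attains $v_i(X_i)$, and summing over the buyers, gives expected welfare at least $(1-1/e)\cdot\E[\OPT]$.

\end{document}
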